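\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{mathtools, amssymb, array}
    \def\geq{\geqslant}
    \def\leq{\leqslant}
    \def\ee{\varepsilon}
    \def\BBB{\mathcal B}
    \def\DDD{\mathcal D}
    \def\EEE{\mathcal E}
    \def\OOO{\mathcal O}
    \DeclareMathOperator\BSC{BSC}
    \DeclareMathOperator\poly{poly}
    \DeclareMathOperator\Prob{Prob}
    \DeclareMathOperator\dist{dist}
    \newtheorem{theorem}{Theorem}
\usepackage[colorlinks, allcolors=blue]{hyperref}

\begin{document}

\title{Capacity-Achieving Gray Codes from a Ring Buffer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
    A robust Gray code writes consecutive integers as binary strings
    one bit apart, in such a way that an integer can still be estimated
    after its string goes through a binary symmetric channel.
    Guruswami and Wang showed that such codes reach capacity
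    with exponential tails and linear complexity.
    We give a simpler proof.
    List the digits of $0, 1, 2, \dotsc$,
    protect each digit with an ordinary error-correcting code,
    and stream the result into a ring buffer, one bit per step.
    Whenever a write changes nothing, flip a spare bit instead.
    The decoder throws away the half-written block
    and reads the approximate time off the others.
\end{abstract}

\section{Introduction}

    A count computed from sensitive data
    should be blurred before it is released.
    The textbook blur is Laplace noise \cite{DMN16}.
    Another option is to write the count as a binary string
    and send it through $\BSC_p$, the channel that flips each bit
    independently with probability $p \in (0, 1/2)$.
    Suppose that one person can move the count by at most one,
    and that neighboring counts are written as strings one bit apart.
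    Then that person affects the probability of any output
    by a factor of at most $(1 - p)/p$, which is differential privacy.

    Aum\"uller, Lebeda, and Pagh \cite{ALP22} and
    Lolck and Pagh \cite{LoP24} used noisy bit strings of this kind
    to publish sparse histograms in little space.
    Their application asks for strings that are short
    and from which the count can be read back accurately.

\subsection{Robust Gray codes}

    Write $[m] \coloneqq \{1, \dotsc, m\}$.
    An encoder $\EEE\colon [m] \to \{0, 1\}^n$ is a \emph{Gray code}
    if $\EEE(x)$ and $\EEE(x + 1)$ are always at Hamming distance one.
    Noise makes such neighbors impossible to tell apart reliably,
    so a decoder $\DDD\colon \{0, 1\}^n \to [m]$ can only aim to be close.
    The code is \emph{robust} if the decoder misses $x$ by more than $t$
    with probability less than $2^{-\Omega(n)} + 2^{-\Omega(t)}$.
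    By Shannon's converse, the rate $\log_2(m)/n$ of a robust Gray code
    is asymptotically at most the capacity
    \[ C \coloneqq 1 + p \log_2 p + (1 - p) \log_2(1 - p). \]

\subsection{Previous approaches}

    The earlier constructions assign codewords to some milestone integers
    and travel from one milestone to the next by flipping bits.
    Midway, part of the string is neither old nor new.
    Lolck and Pagh \cite{LoP24} survive this by keeping
    four copies of a codeword, and reach rate $C/4$.
    Fathollahi and Wootters \cite{FaW24} keep two copies,
    separated by runs of zeros or ones that reveal
    which copy is being edited, and reach $C/2$.

    Two concurrent works reach $C$.
    Both list the codewords of a linear code in reflected Gray order,
    so that each milestone adds one row of the generator matrix,
    and both store enough information to undo an unfinished addition.
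    Con, Fathollahi, Gabrys, Wootters, and Yaakobi \cite{CFG25}
    store the row index and place markers
    between the inner blocks of a concatenated code.
    They obtain polynomial complexity,
    with $2^{-\Omega(n/\log n)}$ in place of $2^{-\Omega(n)}$.
    Guruswami and Wang \cite{GuW24} obtain the full tail bound
    and linear complexity.
    They build a banded generator matrix with rows of equal weight,
    back up the row index and the bits about to be modified,
    and keep that backup inside the structure of \cite{FaW24}.
    Their decoder runs that of \cite{FaW24}, rolls the update back,
    and finishes with an estimate quoted from \cite{LoP24, FaW24}.

\subsection{New approach}

    We never undo an update.
    Picture a logger that writes out $0, 1, 2, \dotsc$
    with $K$ digits each, least significant digit first,
    and labels each digit with its place.
    Any $K$ consecutive entries of this log reveal where they came from.
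    So let the logger write into a ring with room for $K + 2$
    encoded entries, and let $\EEE(x)$ be the ring after $x$ bit writes.
    Only one slot is half-written, and a jump in the labels
    narrows it down to two.
    The other $K$ slots then tell the time; see Figure~\ref{fig:ring}.
    A small row of spare bits absorbs the writes that change nothing.

\begin{figure}[ht]
    \[
    \renewcommand\arraystretch{1.4}
    \begin{array}{c}
        \text{log:} \quad \dotsb \quad
        \underbrace{9_0\; 9_1\; 2_2\; 1_3}_{1299} \quad
        \underbrace{0_0\; 0_1\; 3_2\; 1_3}_{1300} \quad \dotsb
        \\[4ex]
        \begin{array}{r|c|c|c|c|c|c|}
            \cline{2-7}
            \text{ring, earlier} & ? & 9_1 & 2_2 & 1_3 & 0_0 & 0_1
            \\ \cline{2-7}
            \text{ring, now} & 3_2 & ? & 2_2 & 1_3 & 0_0 & 0_1
            \\ \cline{2-7}
            \text{ring, later} & 3_2 & 1_3 & ? & 1_3 & 0_0 & 0_1
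            \\ \cline{2-7}
        \end{array}
    \end{array}
    \]
    \caption{
        An example with $K = 4$, in base ten for legibility.
        Subscripts are labels and ``?'' is the half-written slot.
        In the middle row, no label for ``?'' fits both neighbors.
        Dropping it together with a neighbor it does not fit leaves
        $2_2\, 1_3\, 0_0\, 0_1$ or $1_3\, 0_0\, 0_1\, 3_2$.
        Either one can only start inside $1299$.
    }                                                   \label{fig:ring}
\end{figure}

    This needs no generator matrix, no Gray ordering of codewords,
    no backup, no runs of markers, and no earlier robust Gray code.
    The only result we import is the ordinary capacity-achieving code
    from which \cite{GuW24} also starts.

    Several ingredients are borrowed.
    The log is a fixed-width version of Champernowne's sequence
    \cite{Cha33}, and the way a window determines its position is due to
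    \'Alvarez, Becher, Ferrari, and Yuhjtman \cite[Theorem~5]{ABF16}.
    Locating a noisy window in a long sequence is the subject of
    robust positioning \cite{BeK16}, although there the window shifts
    and so is not a Gray code.
    Finding the head of a circular log from sequence numbers
    is folklore in storage systems,
    and our spare bits follow the classical Johnson counter.
    Changing only a small part of the string at a time is central to
    \cite{GuW24}, making the number of flips constant by complementation
    appears in \cite{LoP24, GuW24}, and the final nearest-neighbor search
    is as in \cite{LoP24, FaW24, GuW24}.
    What we contribute is the ring construction that combines these,
    and the resulting proof of the main theorem of \cite{GuW24}.

    \begin{theorem} [Main theorem]                      \label{thm:main}
        For every $p \in (0, 1/2)$ and $\ee > 0$,
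        there are $\alpha = \alpha(p, \ee) > 0$
        and $\lambda = \lambda(p) > 0$ with the following property.
        For all large $n$, one can find $m > 2^{(C - \ee) n}$,
        an injection $\EEE\colon [m] \to \{0, 1\}^n$, and
        a map $\DDD\colon \{0, 1\}^n \to [m]$ such that
        \begin{itemize}
            \item[(a)] $\EEE(x)$ and $\EEE(x + 1)$ differ
                in exactly one bit for every $x \in [m - 1]$;
            \item[(b)] for every $x \in [m]$ and every $t \geq 0$,
                \[
                    \Prob \Bigl\{
                        \bigl| \DDD(\BSC_p^n(\EEE(x))) - x \bigr| > t
                    \Bigr\}
                    < 2^{-\alpha n} + 2^{-\lambda t};
                \]
            \item[(c)] $\EEE$ and $\DDD$ run in time linear in $n$.%
                \footnote{Time is measured on a RAM with
                $\Theta(\log n)$-bit words, with integers given in binary.
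                For fixed $p$, the hidden factor is $2^{\poly(1/\ee)}$,
                as in \cite{GuW24}.}
        \end{itemize}
    \end{theorem}

    \paragraph{Organization:}
    Section~\ref{sec:proof} sets up the log, defines the encoder
    and the decoder, and then bounds their cost and the error.

\section{Proof of Theorem~\ref{thm:main}}              \label{sec:proof}

    We may assume $\ee < C$.
    Let $K$ be the least power of two with $K \geq 8/\ee$,
    and let $M \coloneqq \lfloor n/(K + 4) \rfloor$.
    We use $(K + 4) M$ of the $n$ bits;
    the rest are set to zero and ignored.
    Hamming distance is denoted by $\dist$.

\subsection{The building blocks:
            \texorpdfstring{$\BBB$}{B} and the log}    \label{sec:blocks}

    We use the following standard result \cite[Theorem~8]{GuI05}.%
    \footnote{It comes from concatenating a linear-time outer code
    with an inner code of constant length.
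    Having it with gap $\ee/4$ along a sequence of lengths
    with bounded ratios already gives every large $M$:
    juxtapose boundedly many codewords of length at most $\ee M/4$
    and pad with zeros.}
    \begin{quote}
        \itshape
        There is $\gamma = \gamma(p, \ee) > 0$ such that,
        for all large $M$, some code
        $\BBB\colon \{0, 1\}^k \to \{0, 1\}^M$
        with $k \geq (C - \ee/2) M$ can be encoded and decoded
        in time $2^{\poly(1/\ee)} M$, and each message is recovered from
        $\BSC_p$ except with probability at most $2^{-\gamma M}$.
    \end{quote}
    Put $Q \coloneqq 2^k/K$ and $m \coloneqq Q^K$.
    This $m$ is large enough, since for large $n$,
    \[
        \frac{\log_2 m}{n} = \frac{K (k - \log_2 K)}{n}
        \geq C - \frac\ee2 - \frac{4}{K + 4} - o(1) > C - \ee.
    \]

    Regard a message of $\BBB$ as a \emph{label} in $\{0, \dotsc, K - 1\}$
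    followed by a \emph{digit} in $\{0, \dotsc, Q - 1\}$.
    For $h = jK + \ell$ with $j \geq 0$ and $0 \leq \ell < K$,
    the $h$th entry of the log is
    \[
        R_h \coloneqq
        \bigl( \ell,\ \lfloor j/Q^\ell \rfloor \bmod Q \bigr),
    \]
    that is, the $\ell$th base-$Q$ digit of $j$ together with its place.

    If $h < Km$, then \emph{the entries $R_h, \dotsc, R_{h+K-1}$
    determine $h$}.
    Indeed, the first label is $\ell$.
    The first $K - \ell$ entries carry the digits of $j$
    in places $\ell, \dotsc, K - 1$.
    The last $\ell$ entries spell out $(j + 1) \bmod Q^\ell$,
    and subtracting one modulo $Q^\ell$ gives the remaining digits of $j$.
    As $Q$ and $K$ are powers of two, this takes $\OOO(n)$ time.

\subsection{Encoding \texorpdfstring{$\EEE$}{E}}

    Encode the log, entry by entry, into one infinite bit stream
    \[
        z_0 z_1 z_2 \dotsm \coloneqq
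        \BBB(R_0) \,\|\, \BBB(R_1) \,\|\, \BBB(R_2) \,\|\, \dotsb.
    \]
    For any integer $x \geq 0$, the string $\EEE(x)$ consists of
    a \emph{ring} of $N \coloneqq (K + 2) M$ cells
    and $2M$ \emph{spare} cells, both indexed from zero.

    The ring holds $z_x, \dotsc, z_{x+N-1}$,
    with $z_a$ stored in cell $a \bmod N$.

    For $0 \leq c < 2M$, let \emph{column} $c$ consist of spare cell $c$
    and the ring cells whose index is $c$ modulo $2M$.
    Fill in the spare cells so that the $2M$ column parities read
    \[
        J(x) \coloneqq
        \begin{cases}
            1^r \, 0^{2M-r} & \text{if $\lfloor x/2M \rfloor$ is even},
            \\ 0^r \, 1^{2M-r} & \text{if $\lfloor x/2M \rfloor$ is odd},
        \end{cases}
        \qquad \text{where } r \coloneqq x \bmod 2M.
    \]

    Going from $x$ to $x + 1$ overwrites ring cell $x \bmod N$
    and no other.
    This cell is in column $r$, because $K$ is even
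    and so $2M$ divides $N$.
    Meanwhile, $J(x)$ and $J(x + 1)$ differ exactly in position $r$.
    Hence either that ring cell flips or spare cell $r$ flips,
    but not both, and all other cells stay.
    In short,
    \begin{equation}                                     \label{eq:step}
        \text{$\EEE(x)$ and $\EEE(x + 1)$ differ in exactly one cell,
        and it lies in column $x \bmod 2M$.}
    \end{equation}
    This proves (a).
    Since $2M$ consecutive steps visit distinct columns, we also get
    \begin{equation}                                     \label{eq:dist}
        \dist \bigl( \EEE(x), \EEE(x') \bigr) = |x - x'|
        \qquad \text{whenever } |x - x'| \leq 2M.
    \end{equation}

\subsection{Decoding \texorpdfstring{$\DDD$}{D}}

    Cut the ring into $K + 2$ \emph{slots} of $M$ consecutive cells,
    indexed modulo $K + 2$, so that $\BBB(R_h)$ gets written to slot $h$.
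    Given a received word $y$, the decoder does the following.
    \begin{enumerate}
        \item Run the decoder of $\BBB$ on every slot.
            Let $\ell_s$ be the label it finds in slot $s$.
        \item Pick any $s$ with $\ell_{s+1} \not\equiv \ell_s + 1 \pmod K$.
            One exists, or else a trip around the ring
            would show that $K$ divides $K + 2$.
        \item Discard slots $s$ and $s + 1$.
            Treat the messages in slots $s + 2, \dotsc, s + K + 1$
            as $R_h, \dotsc, R_{h+K-1}$,
            and compute $h$ as in Section~\ref{sec:blocks}.
        \item Let $W \coloneqq [m] \cap [(h - 2) M,\, hM]$.
            Output an $\hat x \in W$ that minimizes
            $\dist(y, \EEE(\hat x))$, or output $1$ if $W$ is empty.
    \end{enumerate}

    Suppose that $y$ is a noisy copy of $\EEE(x)$ with $x \in [m]$,
    and let $i \coloneqq \lfloor x/M \rfloor$.
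    In $\EEE(x)$, every slot other than slot $i$ holds a whole codeword;
    these are $\BBB(R_{i+1}), \dotsc, \BBB(R_{i+K+1})$.
    Call the noise \emph{good} if Step~1 decodes all $K + 1$ of them
    correctly.
    By the union bound,
    \begin{equation}                                     \label{eq:good}
        \Prob\{\text{the noise is not good}\} \leq (K + 1) 2^{-\gamma M}.
    \end{equation}

    Under good noise, the labels go up by one modulo $K$
    all the way from slot $i + 1$ to slot $i + K + 1$.
    So the discarded pair contains slot $i$,
    no matter what that slot decodes to.
    What remains is $R_{i+1}, \dotsc, R_{i+K}$ or
    $R_{i+2}, \dotsc, R_{i+K+1}$.
    Since $i + 2 < Km$, Step~3 finds $h = i + 1$ or $h = i + 2$.
    As $iM \leq x < (i + 1) M$, we conclude that
    \begin{equation}                                   \label{eq:window}
        \text{good noise implies } x \in W.
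    \end{equation}

    This also shows that $\EEE$ is injective on $[m]$.
    If $\EEE(x) = \EEE(x')$, then by \eqref{eq:good}
    some noise pattern is good for both.
    The resulting $W$ contains $x$ and $x'$,
    and \eqref{eq:dist} forces $x = x'$.

\subsection{Complexity and tail estimation}

    To encode, we get $i$ from $x$ by long division by the single word $M$,
    and then apply $\BBB$ to $R_i, \dotsc, R_{i+K+2}$.
    These entries are digits of at most three consecutive integers.
    Copying the bits into the ring and taking column parities
    costs $\OOO(n)$.

    To decode, Steps 1--3 use $K + 2$ calls to the decoder of $\BBB$
    and $\OOO(n)$ further time.
    For Step~4, encode the two endpoints of $W$.
    By \eqref{eq:step}, the two strings differ in at most one cell
    per column, and flipping these cells in cyclic column order,
    starting at column $(\min W) \bmod 2M$,
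    walks through the encodings of all of $W$.
    Each flip updates the distance to $y$ in constant time.
    In total, $\EEE$ and $\DDD$ each make $\OOO(K)$ calls
    to $\BBB$ or its decoder, at length $M \leq n/K$,
    and do $\OOO(n)$ other work.
    This proves (c).

    For (b), call an integer $x' \geq 0$ a \emph{rival} if
    $0 < |x' - x| \leq 2M$ and
    $\dist(y, \EEE(x')) \leq \dist(y, \EEE(x))$.
    Let $q(t)$ be the probability that some rival has $|x' - x| > t$.
    (Neither definition involves the random set $W$.)
    By \eqref{eq:window}, under good noise
    the output $\hat x$ is either $x$ or a rival.
    Therefore
    \begin{equation}                                    \label{eq:total}
        \Prob\{ |\hat x - x| > t \} \leq (K + 1) 2^{-\gamma M} + q(t),
    \end{equation}
    and the first term is less than $2^{-\alpha n}$
    for $\alpha \coloneqq \gamma/(2K + 8)$ and large $n$.

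    By \eqref{eq:dist}, an $x'$ with $0 < d \coloneqq |x' - x| \leq 2M$
    is a rival exactly when the channel flips at least half of
    the $d$ cells in which $\EEE(x)$ and $\EEE(x')$ differ.
    There are at most $2^d$ such patterns on these cells,
    each of probability at most $(p (1 - p))^{d/2}$.
    With $Z \coloneqq 2 \sqrt{p (1 - p)} < 1$, this gives
    \[
        q(t) \leq 2 \sum_{d > t} Z^d \leq \frac{2 Z^t}{1 - Z}.
    \]

    It remains to remove the constant factor,
    which matters only for small $t$.
    Choose an integer $u \geq 1$, depending only on $p$, such that
    $q(t) \leq Z^{t/2} \leq 1/2$ for all $t \geq u$.
    With probability at least $(1 - p)^{2u}$,
    the channel leaves alone the at most $2u$ cells that change
    on the way from $\max(x - u, 0)$ to $x + u$.
    On this event, there is no rival within $u$ of $x$.
    Conditioning on it only removes noise, which never creates a rival,
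    so a farther rival still has probability at most $q(u) \leq 1/2$.
    Thus $q(t) \leq 1 - (1 - p)^{2u}/2$ for every $t \geq 0$.
    Using this bound for $t < u$ and $Z^{t/2}$ for $t \geq u$,
    we obtain $q(t) \leq 2^{-\lambda t}$ for all $t \geq 0$,
    with $\lambda > 0$ depending only on $p$.
    Substituting into \eqref{eq:total} proves (b),
    and with it Theorem~\ref{thm:main}.

\end{document}
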